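\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tg}{\tilde\gamma}
\begin{document}

\title{The Schr\"odinger-Newton equations at third post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Starting from the Einstein-Klein-Gordon action, we derive a closed Schr\"odinger equation for a self-gravitating wave packet that contains all relativistic corrections through order $c^{-6}$. No symmetry is assumed. Earlier extensions of the Schr\"odinger-Newton equations stop at order $c^{-2}$, or at order $c^{-4}$ for spherical solitons. The conservative dynamics is generated by an explicit Hamiltonian, built from five potentials that obey linear elliptic equations. Gravitational radiation adds one term of order $c^{-5}$, which lowers the energy and preserves the norm. The result is checked against one-graviton exchange and against the exact mass of a thin shell. At the order where gravitomagnetism appears, the equations are shown to be Poincar\'e covariant, and the gravitomagnetic energy is shown to be positive. The theory extends to mixed states.
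\end{abstract}

\section{Introduction}\label{sec:intro}

A quantum particle that feels the Newtonian field of its own mass distribution obeys the Schr\"odinger-Newton equations (SNEs)
\be
i\hbar\,\partial_t\Psi=-\frac{\hbar^2}{2m}\Delta\Psi-mU\Psi,\qquad \Delta U=-4\pi Gm|\Psi|^2 ,
\label{sne}
\ee
where the potential $U$ is taken positive. These equations describe dilute boson stars \cite{ruffini} and scalar dark matter. They have also been proposed as a model of gravitational localization \cite{diosi,penrose}, and they arise as the formal limit $c\to\infty$ of the Einstein-Klein-Gordon (EKG) system \cite{giulini}.

Manfredi \cite{manfredi} brought the speed of light into the SNEs by adding a gravitomagnetic potential, obtained from a Galilean limit of linearized gravity. That model has two limitations. As its author noted, the Schr\"odinger equation and the field equations are covariant under different transformations. In addition, it omits terms of the same order $c^{-2}$ as the one it retains \cite{brizuela}.

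The first post-Newtonian (1PN) order has since been studied by several groups. Brizuela and Duran-Cabac\'es \cite{brizuela} included the corrections that involve only the Newtonian potential. Systematic expansions of the EKG equations were given in \cite{eby,annulli,salehian}, and a cosmological version for dust in \cite{deng}. The most advanced result that we know of is due to Salehian et al.\ \cite{salehian}. For a real field, they obtain the leading corrections without symmetry, and the next ones for spherical solitons. A separate line of work treats a quantum particle in a \emph{prescribed} metric \cite{schwartz,hartong,zou}.

For classical point masses much more is known. The Arnowitt-Deser-Misner (ADM) formalism \cite{adm} yields the radiation reaction at 2.5PN order \cite{schafer} and the Hamiltonian at 3PN order \cite{js,hartung}. At 4PN order, wave tails make the conservative dynamics nonlocal in time \cite{djs4}.

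Can the SNEs be carried equally far? We show here that they can. Our treatment of the gravitational field follows the ideas of \cite{schafer,js,hartung}, but the point-mass results cannot simply be quantized. They do not fix the ordering of operators, and a wave field has an antiparticle component that the metric excites. We choose variables and a time slicing in which this component is of order $c^{-4}$ and can be eliminated algebraically. The outcome is Eq.~(\ref{main}), with the Hamiltonian (\ref{H})--(\ref{H3}). Its 2PN and 3PN parts are, to our knowledge, new. As is customary in post-Newtonian theory, all expansions are formal series in $1/c$.

\section{Post-Newtonian gravity of a wave field}\label{sec:field}

As in \cite{manfredi}, lengths are measured in units of $\hbar^2/(Gm^3)$ and times in units of $\hbar^3/(G^2m^5)$. Then $G=\hbar=m=1$, and the only parameter left is
\be
\eps=c^{-2}=(m/m_P)^4 ,
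\ee
where $m_P$ is the Planck mass. A term of order $\eps^k$ is called $k$PN. We consider smooth, rapidly decreasing wave packets whose length and time scales stay fixed as $c\to\infty$. Space is asymptotically flat and there are no incoming gravitational waves. We write $\mathbf p=-i\nabla$, $[a,b]_+=ab+ba$, and $\langle\cdot,\cdot\rangle$ for the flat $L^2$ product. Unmarked integrals are over $d^3x$.

For the metric $ds^2=-N^2c^2dt^2+\gamma_{ij}(dx^i+N^idt)(dx^j+N^jdt)$ and a minimally coupled complex field $\phi$, the ADM Lagrangian is \cite{adm}
\be
\mathcal L=\int\big[\Pi^{ij}\dot\gamma_{ij}+\re(P^*\dot\phi)-N\mathcal C-N^i\mathcal C_i\big]-E_{\rm ADM},
\label{adm}
\ee
with the constraints
\begin{align}
\mathcal C={}&-\frac{\sqrt\gamma\,R}{16\pi\eps^2}+\frac{16\pi\eps}{\sqrt\gamma}\Big(\Pi^{ij}\Pi_{ij}-\frac{\Pi^2}{2}\Big)\nonumber\\
&+\frac{|P|^2}{2\eps\sqrt\gamma}+\frac{\sqrt\gamma}{2}\Big(\gamma^{ij}\partial_i\phi^*\partial_j\phi+\frac{|\phi|^2}{\eps}\Big),\\
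\mathcal C_i={}&-2D_j\Pi^j{}_i+\re(P^*\partial_i\phi).
\end{align}
Here $\gamma$, $R$ and $D_i$ are the determinant, scalar curvature and connection of $\gamma_{ij}$, and $\Pi=\gamma_{ij}\Pi^{ij}$.

\paragraph{Matter variables.---}
We remove the rest-mass oscillation and pass to half-densities (compare the flat wave function of \cite{schwartz}):
\be
\phi=e^{-it/\eps}\gamma^{-1/4}u,\qquad P=-ie^{-it/\eps}\gamma^{1/4}v .
\ee
The sources of gravity will be built from the bilinears
\begin{align}
n&=\tfrac12(|u|^2+|v|^2), & \mathbf j&=\tfrac12\im(v^*\nabla u+u^*\nabla v), & s&=\im(u^*v),\nonumber\\
q&=|u|^2, & t_{ij}&=\re(\partial_iu^*\partial_ju), & \tau&=-\tfrac12\re(u^*\Delta u).
\label{bilinears}
\end{align}
One has
\be
\re(P^*\dot\phi)=\re(iv^*\dot u)+\eps^{-1}\re(v^*u)-\tfrac14s\,\gamma^{ij}\dot\gamma_{ij}.
\ee
The last term is absorbed by the shifted momentum $\widehat\Pi^{ij}=\Pi^{ij}-\frac14s\gamma^{ij}$. Since $s$ is a density, $D_is=\partial_is-s\,\partial_i\ln\sqrt\gamma$, and the momentum constraint becomes
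\be
\mathcal C_i=-2D_j\widehat\Pi^j{}_i-j_i .
\ee

\paragraph{Gauge.---}
We write $\gamma_{ij}=\chi^4\tg_{ij}$ with $\det\tg=1$ and impose
\be
\partial_j\tg^{ij}=0,\qquad \gamma_{ij}\widehat\Pi^{ij}=0 .
\ee
The first condition is the Dirac gauge \cite{bonazzola}. The second is maximal slicing for the \emph{shifted} momentum. It removes $\dot\chi$ from the Lagrangian and gives
\be
\Pi^{ij}\Pi_{ij}-\tfrac12\Pi^2=\widehat\Pi^{ij}\widehat\Pi_{ij}-\tfrac{3}{32}s^2 .
\ee
We keep $N$ and $N^i$ as multipliers, so that the constraints still hold and (\ref{adm}) is equivalent to the usual reduced Lagrangian.

The traceless field $\widehat\Pi^{ij}$ now enters only through
\[
\widehat\Pi^{ij}\big(\dot\gamma_{ij}-2D_{(i}N_{j)}\big)-16\pi\eps N\,\widehat\Pi^{ij}\widehat\Pi_{ij}/\sqrt\gamma .
\]
Eliminating it leaves $\chi^6|(\partial_t-\pounds_{\mathbf N})\tg|^2/(64\pi\eps N)$. The norm is taken with $\tg$, which is Lie-dragged as a density of weight $-2/3$. Next, we use $\sqrt\gamma R=\chi^2\tilde R-8\chi\,\partial_i(\tg^{ij}\partial_j\chi)$ and integrate by parts. The surface term cancels $E_{\rm ADM}=-(2\pi\eps^2)^{-1}\oint\partial_r\chi\,dS$.

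Finally, we introduce exponential potentials, in the spirit of \cite{kol}:
\be
N=e^{-\eps V},\quad N\chi^2=e^{\eps^2\sigma},\quad N^i=-4\eps\cA_i,\quad \tg^{ij}=\delta_{ij}-\eps^2h_{ij}.
\label{potentials}
\ee
The Lagrangian becomes $\mathcal L=\re\langle v,i\dot u\rangle-\cE$, where, with no approximation,
\begin{align}
\cE=\int\Big\{&\frac{e^{-\eps V}n-\re(v^*u)}{\eps}+\frac{e^{\eps^2\sigma}}{2}\,\tg^{ij}\partial_i(\chi^{-3}u)^*\partial_j(\chi^{-3}u)\nonumber\\
&+\frac{e^{\eps^2\sigma}}{8\pi}\Big[\tg^{ij}\big(\partial_iV\partial_jV-\eps^2\partial_i\sigma\partial_j\sigma\big)-\frac{\tilde R}{2\eps^2}\Big]+4\eps\,\cA\cdot\mathbf j\nonumber\\
&-\frac{3\pi}{2}\eps N\chi^{-6}s^2-\frac{e^{4\eps V+3\eps^2\sigma}}{64\pi\eps}\big|(\partial_t+4\eps\pounds_{\cA})\tg\big|^2\Big\}.
\label{exact}
\end{align}
The field equations below confirm that $V$, $\cA$, $\sigma$ and $h_{ij}$ are all $O(1)$.

\paragraph{Antiparticle component.---}
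We apply the \emph{free} Foldy-Wouthuysen transformation \cite{fw,namjoo},
\be
u=\Lambda^{-1}(\Psi+\eta),\qquad v=\Lambda(\Psi-\eta),\qquad \Lambda=(1+\eps p^2)^{1/4}.
\ee
Up to a time derivative, $\re\langle v,i\dot u\rangle=\re\langle\Psi,i\dot\Psi\rangle-\re\langle\eta,i\dot\eta\rangle$. When all potentials vanish, $\cE=T+\eps^{-1}\langle\eta,(\Lambda^2+1)\eta\rangle$, with
\be
T=\eps^{-1}\big\langle\Psi,\big(\sqrt{1+\eps p^2}-1\big)\Psi\big\rangle .
\ee

The leading terms linear in $\eta$ come from $-nV$ and from the part $-3\eps\tau V$ of the gradient energy [see Eq.~(\ref{grad})]. They are, respectively,
\[
\re\langle\eta,(\Lambda V\Lambda-\Lambda^{-1}V\Lambda^{-1})\Psi\rangle\simeq\tfrac12\eps\re\langle\eta,[p^2,V]_+\Psi\rangle,
\qquad -\tfrac32\eps\re\langle\eta,[p^2,V]_+\Psi\rangle .
\]
The current $\mathbf j$ has no term linear in $\eta$ at order $\eps^0$, and $s=O(\eps)$ at $\eta=0$. Therefore
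\be
\cE=\cE|_{\eta=0}+\frac2\eps\|\eta\|^2-\eps\re\langle\eta,[p^2,V]_+\Psi\rangle+O(\eps^2\eta,\eta^2).
\ee
The slowly varying solution, which contains no free antiparticles, is
\be
\eta=\tfrac14\eps^2[p^2,V]_+\Psi+O(\eps^3).
\ee
Its kinetic term $\re\langle\eta,i\dot\eta\rangle$ is $O(\eps^4)$. Through 3PN order, its only effect is thus to add $-\frac18\eps^3\|[p^2,V]_+\Psi\|^2$ to $\cE$. From now on, the bilinears (\ref{bilinears}) are evaluated with
\be
u=\Lambda^{-1}\Psi,\qquad v=\Lambda\Psi .
\label{uv}
\ee
In particular, $s=-\frac12\eps\nabla\cdot\mathbf j+O(\eps^2)$.

\paragraph{Expansion.---}
The gauge condition gives $\partial_jh_{ij}=0$, and $\det\tg=1$ gives $h_{kk}=O(\eps^2)$. Hence $h_{ij}$ is transverse and traceless (TT) to the accuracy we need. Three terms of (\ref{exact}) require some work.

(i) Let $z=e^{-3\eps V/2}u$. At $\sigma=h=0$, an integration by parts turns the gradient energy into
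\be
\frac12\int|\nabla z|^2=\int e^{-3\eps V}\Big(\tau+\frac98\eps^2q|\nabla V|^2\Big).
\label{grad}
\ee
The terms linear in $\sigma$ and $h$ that come from this energy and from $\partial_iV\partial_jV$ add up to $-\eps^2\int(\sigma\delta_{ij}+\frac12h_{ij})S_{ij}$, where
\be
S_{ij}=\re(\partial_iz^*\partial_jz)-\frac{\delta_{ij}}{4}\Delta|z|^2+\frac1{4\pi}\Big(\partial_iV\partial_jV-\frac{\delta_{ij}}2|\nabla V|^2\Big).
\label{S}
\ee
Here we used $\re(z^*\Delta z)=\frac12\Delta|z|^2-|\nabla z|^2$. The quadratic terms of the same origin are $O(\eps^4)$.

(ii) In the Dirac gauge, $\tilde R=\eps^4[-\frac14(\partial_kh_{ij})^2+\frac12\partial_kh_{ij}\partial_jh_{ik}]+O(\eps^6)$. The second term integrates to zero.

(iii) Define $(L\cA)_{ij}=\partial_i\cA_j+\partial_j\cA_i-\frac23\delta_{ij}\nabla\cdot\cA$. Then
\[
\pounds_{\cA}\tg_{ij}=(L\cA)_{ij}+\eps^2\big(\cA\cdot\nabla h_{ij}+2h_{k(i}\partial_{j)}\cA_k-\tfrac23h_{ij}\nabla\cdot\cA\big)+O(\eps^4).
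\]
Raising indices with $\tg^{ij}$, we find
\be
\big|(\partial_t+4\eps\pounds_{\cA})\tg\big|^2=16\eps^2|L\cA|^2+8\eps^3L\cA\cdot\dot h+\eps^4\big(|\dot h|^2+32\,L\cA\cdot\Theta\big)+O(\eps^5),
\ee
where the contractions on the right are flat, and
\be
\Theta_{ij}=\cA\cdot\nabla h_{ij}+h_{ik}(\partial_j\cA_k-\partial_k\cA_j).
\label{Theta}
\ee
Note that $\int L\cA\cdot\dot h=0$, because $h$ is TT.

\paragraph{Summary.---}
Up to $O(\eps^4)$, the EKG Lagrangian is $\re\langle\Psi,i\dot\Psi\rangle-\cE$, with
\begin{align}
\cE=T+\int\Big\{&\frac{|\nabla V|^2}{8\pi}+\frac{e^{-\eps V}-1}{\eps}\,n+(e^{-3\eps V}-1)\tau+\frac98\eps^2e^{-3\eps V}q|\nabla V|^2\nonumber\\
&+4\eps\,\cA\cdot\mathbf j-\frac{\eps}{4\pi}e^{4\eps V}|L\cA|^2\nonumber\\
&+\eps^2\Big[\frac{(\partial_kh_{ij})^2}{64\pi}-\frac{|\nabla\sigma|^2}{8\pi}-\Big(\sigma\delta_{ij}+\frac{h_{ij}}2\Big)S_{ij}\Big]\nonumber\\
&-\eps^3\Big[\frac{|\dot h|^2}{64\pi}+\frac{L\cA\cdot(V\dot h+\Theta)}{2\pi}+\frac{3\sigma}{4\pi}|L\cA|^2\Big]\nonumber\\
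&-\eps^3\Big[\frac{3\pi}{8}(\nabla\cdot\mathbf j)^2+\frac18\big|[p^2,V]_+\Psi\big|^2\Big]\Big\}.
\label{E3}
\end{align}
The wave function is canonical, and only $h_{ij}$ propagates. All the other potentials are instantaneous.

\section{Post-Newtonian Schr\"odinger-Newton equations}\label{sec:sne}

We now eliminate the gravitational field. In counting orders, we treat the bilinears as given and do not expand their dependence on $\Lambda$. Only the following potentials will be needed, all vanishing at infinity:
\begin{align}
\Delta U&=-4\pi n, & \Delta\mathbf A+\tfrac13\nabla(\nabla\cdot\mathbf A)&=-4\pi\mathbf j,\label{pot1}\\
\Delta W&=-4\pi(3\tau-nU), & \Delta\sigma&=4\pi\Sigma_{kk},\label{pot2}\\
\Delta h_{ij}&=-16\pi\Sigma_{ij}^{\TT}.\label{pot3}
\end{align}
The TT projection is, in Fourier space, $\mathsf P_{ik}\mathsf P_{jl}-\frac12\mathsf P_{ij}\mathsf P_{kl}$ with $\mathsf P_{ij}=\delta_{ij}-\xi_i\xi_j/\xi^2$. The source $\Sigma$ is defined by setting $V=U+\eps W$ in (\ref{S}) and writing $S=\Sigma+\eps\Sigma^{(1)}+O(\eps^2)$:
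\begin{align}
\Sigma_{ij}={}&t_{ij}-\frac{\delta_{ij}}4\Delta q+\frac1{4\pi}\Big(\partial_iU\partial_jU-\frac{\delta_{ij}}2|\nabla U|^2\Big),\\
\Sigma^{(1)}_{ij}={}&-3Ut_{ij}-\frac32\partial_{(i}U\partial_{j)}q+\frac34\delta_{ij}\Delta(Uq)\nonumber\\
&+\frac1{4\pi}\big(2\partial_{(i}U\partial_{j)}W-\delta_{ij}\nabla U\cdot\nabla W\big).
\end{align}
We also write $K=L\mathbf A$, so that $\partial_jK_{ij}=-4\pi j_i$ and $\int|K|^2=8\pi\int\mathbf A\cdot\mathbf j$.

\paragraph{Instantaneous potentials.---}
Keep $h$ fixed for the moment. Varying (\ref{E3}) gives $V=U+\eps W+O(\eps^2)$ and $\cA=\mathbf A+\eps\mathbf B+O(\eps^2)$ for some $\mathbf B$. It also shows that $\sigma$ obeys (\ref{pot2}) up to $O(\eps)$.

These approximations suffice, because the error in a stationary value is quadratic in the error of its argument. The diagonal blocks of the Hessian in $(V,\cA,\sigma)$ have orders $(1,\eps,\eps^2)$, and the mixed blocks are $O(\eps^2)$. Errors of orders $(\eps^2,\eps^2,\eps)$ therefore change $\cE$ only by $O(\eps^4)$.

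With $V=U+\eps W$, Eqs.~(\ref{pot1})--(\ref{pot2}) give
\begin{align}
&\int\Big[\frac{|\nabla V|^2}{8\pi}-nV+\eps\Big(\frac{nV^2}2-3\tau V\Big)\Big]\nonumber\\
&\qquad=\int\Big[-\frac{nU}2+\eps\Big(\frac{nU^2}2-3\tau U\Big)-\eps^2\frac{|\nabla W|^2}{8\pi}+\eps^3\frac{nW^2}2\Big].
\end{align}
The $\eps^2$ terms of (\ref{E3}) must be expanded to first order in $\eps W$, and the $\eps^3$ terms are evaluated at $V=U$. The leading terms in $\cA$ give $2\eps\int\mathbf A\cdot\mathbf j$, and those in $\sigma$ give $\eps^2\int|\nabla\sigma|^2/8\pi$.

The field $\mathbf B$ occurs only in $-(\eps^3/4\pi)\int(|L\mathbf B|^2+8UK\cdot L\mathbf B)$. Among traceless tensors, those of the form $L\mathbf B$ are the orthogonal complement of the TT ones. Hence $L\mathbf B=-4[UK-(UK)^{\TT}]$, and the stationary value is
\be
\frac{4\eps^3}{\pi}\int\big[U^2|K|^2-|(UK)^{\TT}|^2\big].
\ee
Its second term combines with the two $\dot h$ terms of (\ref{E3}) into the square $-(\eps^3/64\pi)\,|\dot h+16(UK)^{\TT}|^2$.

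\paragraph{Radiation.---}
What remains is a free wave field $h$ with a linear source. In Fourier variables $(\xi,\omega)$, the retarded solution is
\be
h=\frac{16\pi\,[\Sigma^{\TT}+O(\eps)]}{\xi^2-\kappa^2},\qquad \kappa=\frac{\omega+i0}{c}.
\ee
It acts on $\Psi$ through $-\frac12\eps^2\int h_{ij}\,[\delta\Sigma_{ij}+O(\eps)]$, where $\delta\Sigma$ is the variation induced by $\delta\Psi$. For the $O(\eps)$ parts of the source, we may set $\kappa=0$ with an error of order $c^{-7}$.

For the leading part, let $F(|\xi|)$ be the angular average of $\delta\Sigma^*\cdot\Sigma^{\TT}$. Then $F=F(0)+O(\xi^2)$. Indeed, the $r^{-4}$ tail of the source is spherically symmetric and has no TT part. The term linear in $\xi$ and the $r^{-5}$ tail are odd, so their products with the even leading term average to zero. Using $\int_0^\infty d\xi/(\xi^2-\kappa^2)=i\pi/2\kappa$, we obtain
\be
\int\frac{F\,d^3\xi}{\xi^2-\kappa^2}=\int\frac{F\,d^3\xi}{\xi^2}+2\pi^2i\kappa F(0)+\kappa^2\int\frac{F-F(0)}{\xi^4}\,d^3\xi+O(\kappa^3).
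\label{green}
\ee

The terms even in $\kappa$ are symmetric in time, and so derive from a Lagrangian. They amount to substituting the solution of (\ref{pot3}) into $\cE$, which gives $-\eps^2\int(\partial_kh_{ij})^2/64\pi$ at leading order. The integral of $|\dot h|^2$ is then a finite part (FP): as (\ref{green}) prescribes, one averages over angles in Fourier space and subtracts the term proportional to $\xi^{-4}$ at small $\xi$.

Let a prime denote the time derivative computed with the Newtonian equations (\ref{sne}), so that $h'$ is a functional of $\Psi$ alone. Replacing $\dot h$ by $h'$ changes the Lagrangian by $\eps^3$ times a term proportional to $\dot\Psi-\Psi'$. Such a term is absorbed by an $O(\eps^3)$ redefinition of $\Psi$ \cite{ds}, which we understand to be made.

For the odd term in (\ref{green}), note that the angular average of the TT projector is $2/5$ on traceless symmetric tensors. This term therefore corresponds to the uniform field $h_{ij}=-(8/5c)\dot Q_{ij}$, where $Q_{ij}=\int\Sigma_{\langle ij\rangle}$ and angular brackets denote the traceless part. The same field is known for point masses \cite{schafer}. To leading order, with $\rho=|\Psi|^2$ and $\mathbf r=\mathbf x-\mathbf y$,
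\be
Q_{ij}=\langle\Psi,p_{\langle i}p_{j\rangle}\Psi\rangle-\frac12\int\rho\,U_{\langle ij\rangle},\qquad U_{ij}(\mathbf x)=\int\rho(\mathbf y)\frac{r_ir_j}{r^3}\,d^3y .
\ee
It contributes $(4/5c^5)\,Q'_{ij}\,\delta Q_{ij}/\delta\Psi^*$ to the Schr\"odinger equation.

\paragraph{Resulting equations.---}
Collecting all terms, we arrive at our main result:
\be
i\,\partial_t\Psi=\frac{\delta H}{\delta\Psi^*}+\frac{4}{5c^5}\,Q'_{ij}\big(p_{\langle i}p_{j\rangle}-U_{\langle ij\rangle}\big)\Psi+O(c^{-7}),
\label{main}
\ee
\be
H=T-\frac12\int nU+\eps H_1+\eps^2H_2+\eps^3H_3 ,
\label{H}
\ee
where
\begin{align}
H_1=\int\Big\{&\frac12nU^2-3\tau U+2\mathbf A\cdot\mathbf j\Big\},\label{H1}\\
H_2=\int\Big\{&-\frac16nU^3+\frac92\tau U^2+\frac98q|\nabla U|^2-\frac{U|K|^2}{\pi}\nonumber\\
&+\frac{|\nabla\sigma|^2-|\nabla W|^2}{8\pi}-\frac{(\partial_kh_{ij})^2}{64\pi}\Big\},\label{H2}\\
H_3=\int\Big\{&\frac{nU^4}{24}-\frac92\tau U^3+W\Big(9\tau U-\frac{nU^2}2+\frac{nW}2\Big)\nonumber\\
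&+\frac94q\nabla U\cdot\nabla W-\frac{27}8qU|\nabla U|^2-\Big(\sigma\delta_{ij}+\frac{h_{ij}}2\Big)\Sigma^{(1)}_{ij}\nonumber\\
&+\Big(2U^2-W-\frac{3\sigma}4\Big)\frac{|K|^2}{\pi}-\frac{K\cdot\Theta}{2\pi}\nonumber\\
&-\frac{3\pi}8(\nabla\cdot\mathbf j)^2-\frac18\big|[p^2,U]_+\Psi\big|^2\Big\}\nonumber\\
&-\frac1{64\pi}\,{\rm FP}\!\int\big|h'+16(UK)^{\TT}\big|^2 .\label{H3}
\end{align}
The densities are given by (\ref{bilinears}) and (\ref{uv}), the potentials by (\ref{pot1})--(\ref{pot3}), and $\Theta$ by (\ref{Theta}) with $\cA=\mathbf A$. Expanding $\Lambda$ turns $H$ into a strict power series of the same accuracy.

Both $H$ and $Q_{ij}$ are invariant under a change of phase, so the norm $\cN=\int|\Psi|^2$ is conserved. The energy changes only through the radiation term. With the Poisson bracket defined by $\{\Psi,H\}=-i\,\delta H/\delta\Psi^*$, we have to leading order
\be
\frac{dH}{dt}=\frac{4}{5c^5}Q'_{ij}\{H,Q_{ij}\}=-\frac{4}{5c^5}Q'_{ij}Q'_{ij}\le0 .
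\ee
The tensor virial theorem gives $Q_{ij}=\frac12I''_{ij}$, with $I_{ij}=\int\rho\,x_{\langle i}x_{j\rangle}$. The loss rate is thus $I'''_{ij}I'''_{ij}/5c^5$, which is Einstein's quadrupole formula.

Truncated at 1PN order, Eq.~(\ref{main}) reads
\be
i\,\partial_t\Psi=\Big[\frac{p^2}2-U+\eps\Big(-\frac{p^4}8+\frac{U^2}2-W-\frac34[p^2,U]_++2[p_i,A_i]_+\Big)\Big]\Psi .
\label{1pn}
\ee
This is the order treated in \cite{annulli,salehian}. Apart from the gauge of $\mathbf A$, the model of \cite{manfredi} retains only the last of these five corrections.

\paragraph{One-graviton exchange.---}
As a first check, we evaluate the interaction at first order in $G$ on free solutions. At this order $\eta$ does not contribute, and the potentials can be eliminated from (\ref{exact}) exactly in $\eps$. For a Fourier mode with $\xi$ along $z$, the result is
\be
-\frac{2\pi}{\xi^2}\Big[|n+3\eps\tau|^2-\eps^2|\Sigma_{kk}|^2-4\eps|\mathbf j_\perp|^2-3\eps|j_z|^2\Big]-\frac{3\pi}2\eps|s|^2-\frac{4\pi\eps^2|t^{\TT}|^2}{\xi^2-\eps\omega^2},
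\label{pm}
\ee
where now $\Sigma_{kk}=t_{kk}-\frac34\Delta q$. Its expansion through $\eps^3$ is the $O(G)$ part of (\ref{H}).

The free field has mass density, momentum density and stress
\[
e=n+\tfrac12\eps t_{kk},\quad \mathbf g=\mathbf j-\tfrac12\nabla s,\quad T_{ij}=t_{ij}-\tfrac12\delta_{ij}\big[t_{kk}+(|u|^2-|v|^2)/\eps\big].
\]
One has $n+3\eps\tau=e+\eps\Sigma_{kk}$. The free equations give $\dot s=(|v|^2-|u|^2)/\eps-2\tau$, whence $\Sigma_{kk}=T_{kk}-\frac32\dot s$. On substitution into (\ref{pm}), the terms in $|s|^2$ cancel, and those linear in $s$ vanish by $\dot e+\nabla\cdot\mathbf g=0$. The bracket is left as
\[
\mathcal B=|e|^2+2\eps\re(e^*T_{kk})-4\eps|\mathbf g_\perp|^2-3\eps|g_z|^2 .
\]
Now set $(\mathsf T^{00},\mathsf T^{0i},\mathsf T^{ij})=(e,g_i/c,\eps T_{ij})$. The conservation laws $g_z=\omega e/\xi$ and $T_{zi}=\omega g_i/\xi$ imply
\[
2\mathsf T^{\mu\nu}\mathsf T^*_{\mu\nu}-|\mathsf T^\mu{}_\mu|^2=(1-\eps\omega^2/\xi^2)\,\mathcal B+2\eps^2|t^{\TT}|^2 .
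\]
Therefore (\ref{pm}) equals
\be
-2\pi\,\frac{2\mathsf T^{\mu\nu}\mathsf T^*_{\mu\nu}-|\mathsf T^\mu{}_\mu|^2}{\xi^2-\eps\omega^2},
\ee
which is the Lorentz-invariant exchange of one graviton. This tests every $O(G)$ term of $H$, including the contact term $(\nabla\cdot\mathbf j)^2$, which has no classical counterpart.

\paragraph{Poincar\'e covariance.---}
We can now settle the covariance problem of \cite{manfredi}. Since $n=\rho+O(\eps^2)$, we have $H=H_N+\eps H_{PN}+O(\eps^2)$. Here $H_N$ is the Newtonian Hamiltonian and $H_{PN}=-\frac18\langle p^4\rangle+H_1$, all densities being evaluated at $u=v=\Psi$. The momentum $\mathbf P=\int\mathbf j$ and the angular momentum $L_{ab}=\int(x_aj_b-x_bj_a)$ are conserved. By analogy with point masses \cite{djs}, we define the centre of mass
\be
\mathbf C=\mathbf X+\eps\mathbf Y,\qquad \mathbf X=\int\mathbf x\,\rho,\qquad \mathbf Y=\int\mathbf x\,\Big(\tau-\frac{\rho U}2\Big).
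\ee
The bracket with $\mathbf X$ is the derivative with respect to $\mathbf b$ under $\Psi\to e^{i\mathbf b\cdot\mathbf x}\Psi$. In this variation, $\delta\mathbf j=\rho\mathbf b$ and $\delta\tau=\mathbf b\cdot\mathbf j$. Using $A_a=\frac18\int(7\delta_{ab}/r+r_ar_b/r^3)\,j_b\,d^3y$, we get $\{\mathbf X,H_N\}=\mathbf P$ and
\be
\{X_a,H_{PN}\}=-\frac12\langle p^2p_a\rangle+\frac12\int(Uj_a+U_{ab}j_b).
\ee
On the other hand, the Newtonian equations give
\begin{align*}
\Big(\int x_a\tau\Big)'&=\frac12\langle p^2p_a\rangle+\int x_a\,\mathbf j\cdot\nabla U,\\
\Big(\int x_a\rho U\Big)'&=\int\big(Uj_a+U_{ab}j_b+2x_a\,\mathbf j\cdot\nabla U\big).
\end{align*}
Hence $\{Y_a,H_N\}=-\{X_a,H_{PN}\}$. The remaining brackets follow from translations and from $\{X_a,Y_b\}=\int x_bj_a$. Up to $O(\eps^2)$,
\be
\{\mathbf C,H\}=\mathbf P,\qquad \{C_a,P_b\}=\delta_{ab}(\cN+\eps H),\qquad \{C_a,C_b\}=-\eps L_{ab}.
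\ee
Together with the Euclidean brackets, this is the Poincar\'e algebra with total energy $\cN c^2+H$. The generator $\mathbf C-t\mathbf P$ maps solutions of (\ref{1pn}) to solutions. The potentials are functionals of $\Psi$ and need no separate transformation law. Gravitomagnetism appears at the very order where boosts cease to be Galilean, which explains the difficulty met in \cite{manfredi}.

\paragraph{Stationary states.---}
Let $\Psi$ be a normalized stationary state of (\ref{sne}), so that $p^2\Psi=2(\mu+U)\Psi$ and $\nabla\cdot\mathbf j=0$. The virial theorem gives $\mu=-\frac34\langle U\rangle$. The first-order shift of its energy at fixed norm is $\eps H_{PN}$, where
\begin{align}
H_{PN}&=-\tfrac12\langle(\mu+U)^2\rangle+\tfrac12\langle U^2\rangle-3\langle U(\mu+U)\rangle+2\int\mathbf A\cdot\mathbf j\nonumber\\
&=-\frac{\mu^2}2-3\big(\langle U^2\rangle-\langle U\rangle^2\big)+\frac1{4\pi}\int|K|^2 .
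\label{shift}
\end{align}
Every current-free state, including the ground state, is therefore more strongly bound than in Newtonian theory. The extra binding comes from the terms omitted in \cite{manfredi}. The gravitomagnetic energy is nonnegative and opposes it, because parallel mass currents repel. This corrects the conclusion drawn in \cite{manfredi}.

\section{Generalization to many particles}\label{sec:many}

Consider several fields $\phi_k$ of equal mass. The derivation of Secs.~\ref{sec:field} and \ref{sec:sne} is unchanged, provided that each bilinear in (\ref{bilinears}), as well as $T$ and $|[p^2,U]_+\Psi|^2$, is summed over $k$. Then $H$ and $Q_{ij}$ depend only on the density matrix $\varrho=\sum_k|\Psi_k\rangle\langle\Psi_k|$, and (\ref{main}) becomes
\be
i\,\partial_t\varrho=[\widehat H,\varrho],\qquad \widehat H=\frac{\delta H}{\delta\varrho}+\frac4{5c^5}Q'_{ij}\big(p_{\langle i}p_{j\rangle}-U_{\langle ij\rangle}\big).
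\ee
Equivalently, the Wigner function evolves by its Moyal bracket with the symbol of $\widehat H$ \cite{hillery}. Since $\widehat H$ is Hermitian, the spectrum of $\varrho$ is conserved. In this mean-field theory, radiation damping removes energy without causing decoherence.

Mixtures provide a second check, which probes the nonlinear terms. In the classical limit, take a thin spherical shell of radius $R$ and rest mass $M$. Let its particles have tangential momenta of modulus $p$, distributed isotropically. Then $\mathbf j$ and $h$ vanish, and $t_{kk}=2\tau$. Terms containing $q$ carry a factor $\hbar^2$ and drop out. With $x=M/R$, define
\be
\nu=\frac1R\int n=\frac{x\,(1+\eps p^2/2)}{\sqrt{1+\eps p^2}},\qquad \theta=\frac1R\int\tau=\frac{xp^2}{2\sqrt{1+\eps p^2}}.
\label{nutheta}
\ee
The potentials are constant inside the shell. Outside, they are given by
\[
U=\frac{\nu R}{r},\qquad W=\frac{(3\theta-\nu^2)R}{r},\qquad r^2\partial_r\sigma=R\Big[2\theta-\frac{\nu^2}2\Big(1-\frac Rr\Big)\Big].
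\]
Hence $\frac12\int nU=\frac12R\nu^2$, and Eqs.~(\ref{H1})--(\ref{H3}) give
\begin{align}
H_1/R&=\tfrac12\nu^3-3\theta\nu,\qquad H_2/R=-\tfrac58\nu^4+7\theta\nu^2-\tfrac52\theta^2,\nonumber\\
H_3/R&=\tfrac78\nu^5-15\theta\nu^3+\tfrac{29}2\theta^2\nu+O(\eps).
\end{align}
The last coefficient includes a contribution $-2$ from the antiparticle term. Inserting (\ref{nutheta}), we find
\begin{align}
\frac HM={}&\frac{p^2}2-\frac x2+\eps\Big(-\frac{p^4}8-\frac32p^2x+\frac{x^2}2\Big)+\eps^2\Big(\frac{p^6}{16}+\frac72p^2x^2-\frac58x^3\Big)\nonumber\\
&+\eps^3\Big(-\frac{5p^8}{128}+\frac{33}{16}p^4x^2-\frac{15}2p^2x^3+\frac78x^4\Big)+O(\eps^4).
\label{shell}
\end{align}

For this configuration, the Hamiltonian constraint of general relativity can be solved exactly. The ADM mass $\mathcal M$ obeys
\be
\mathcal M\chi=M\sqrt{1+\eps p^2\chi^{-4}},\qquad \chi=1+\frac{\eps\mathcal M}{2R}.
\ee
Solving by iteration for $(\mathcal M-M)/(\eps M)$ reproduces every coefficient of (\ref{shell}), including the absence of terms in $p^4x$ and $p^6x$.

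\section{Discussion}\label{sec:discussion}

We have extended the SNEs to 3PN order, the last order at which the conservative dynamics is local in time. The relativistic system reduces to one first-order equation for one wave function, with no oscillation at the Compton frequency. Two features keep the result compact. The antiparticle component is algebraic through this order, and the stationarity of the action makes the higher corrections to the potentials unnecessary.

The corrections scale as powers of $(m/m_P)^4$. For the clusters of about $5\times10^9$ atomic mass units discussed in \cite{manfredi}, this number is near $10^{-38}$, so the ordinary SNEs are adequate in the laboratory. For a condensate of $\cN$ bosons, the parameter becomes $(\cN m^2/m_P^2)^2$, which approaches unity for compact boson stars. Equation (\ref{main}) is suited to the intermediate regime, in particular to rotating or colliding condensates, for which spherical expansions do not apply.

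The scope of the derivation should be kept in mind. It is a formal expansion for wavelengths much larger than the Compton length, and we have not bounded its remainder. It concerns a complex field, whereas a real field would generate further terms through its higher harmonics. Lorentz invariance was verified explicitly at 1PN order, and to all orders in $1/c$ for the $O(G)$ interaction, but we have not constructed the boost generator beyond 1PN order. Finally, the 3.5PN correction to the radiation damping was not computed. It is the one remaining term before tails enter, and the Lagrangian (\ref{E3}) provides the starting point for it.

\end{document}
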